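\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Navier-Stokes Equations with Prescribed Boundary Vorticity]
{The Navier-Stokes Equations with Prescribed\\ Tangential Vorticity on a Curved Boundary:\\
A Short Proof of Local Existence\\ and the Inviscid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier-Stokes equations, vorticity boundary condition,
strong solutions, inviscid limit}
\subjclass[2020]{35Q30, 76D03, 76D05}

\begin{abstract}
We give a short proof of the two main results of Chen-Osborne-Qian
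on the incompressible Navier-Stokes equations in a smooth bounded
domain with an impermeable boundary on which the tangential
vorticity is prescribed. We first derive the required elliptic
regularity from the scalar Dirichlet and Neumann problems. Then we
obtain the local strong solution in $\R^3$, with all of its asserted
regularity, from one inequality for a scalar ordinary differential
equation, one product estimate, and the contraction principle.
Finally, an energy estimate gives the inviscid limit in $\R^n$,
$n\ge3$, with $L^2$-rate $\mu^{3/4}$. The rate $\mu$ printed in the
original statement, where the original proof gives $\mu^{1/2}$, is
shown to hold exactly when the Euler solution itself satisfies the
vorticity condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain of any
topology, with smooth boundary $\Gamma$ and outward unit normal
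$\nu$. The velocity $u$ and the pressure $p$ of an incompressible
fluid of viscosity $\mu>0$ filling $\Omega$ obey the Navier-Stokes
equations:
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u,\qquad
\nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{equation}
For $\mu=0$ these are the Euler equations. We represent the
vorticity by the matrix $W_{ij}(u)=\partial_ju_i-\partial_iu_j$ and,
given a tangent field $b(t,x)$ on $\Gamma$, impose
\begin{align}
u\cdot\nu|_\Gamma&=0\qquad\text{(kinematic condition)},\label{kin}\\
W(u)\nu|_\Gamma&=b\qquad\text{(vorticity condition)}.\label{vor}
\end{align}
In $\R^3$ we have $W(u)\nu=(\nabla\times u)\times\nu$. Writing
$b=a\times\nu$ with $a$ tangent, we see that \eqref{vor} prescribes
the tangential vorticity: $(\nabla\times u)^\Vert=a$. The case $b=0$
is known as the \emph{absolute boundary conditions}. The Euler
equations are subject to \eqref{kin} only. A \emph{strong solution}
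is a field $u\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ that takes the initial
value and, for almost every $t$, satisfies the equations and boundary
conditions with a pressure in $H^1(\Omega)$.

Chen-Osborne-Qian \cite{COQ} have two main theorems on this problem.
Their Theorem 6.2 gives, for $n=3$ and $u_0\in H^2$, a local solution
$u=v+w$, where $w$ solves the Stokes equations with the given data,
while $v$ satisfies the absolute boundary conditions and has
$v(t)\in H^2$ and $\partial_tv(t)\in H^1$ up to $t=0$. Their proof
drops incompressibility, solves a parabolic system by the theory of
evolution systems for the Hodge Laplacian, combines seven
differential inequalities, and recovers incompressibility at the
fixed point. Their Theorem 7.1 gives the inviscid limit in $L^2$.

Related existence results have been obtained in several ways. For
homogeneous conditions, Xiao-Xin \cite{XX} and Chen-Qian \cite{CQ}
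combine elliptic estimates for vector fields with Galerkin
approximation and compactness, and Mitrea-Monniaux \cite{MM} use
$L^p$-semigroups in the manner of Fujita-Kato \cite{FK}.
Bothe-K\"ohne-Pr\"uss \cite{BKP} prove maximal $L^p$-regularity for the
nonhomogeneous Stokes problem by half-space analysis and
localization. Closest to our method are Ku\v{c}era-Skal\'ak \cite{KS}
and Kim-Cao \cite{KC}, who treat mixed boundary conditions by
differentiating the variational equation in time, a device that goes
back to Kiselev-Ladyzhenskaya (see \cite{La}). The paper \cite{KC}
includes vorticity conditions and obtains variational solutions for
small data. For the inviscid limit, the energy method was used by
Iftimie-Planas \cite{IP} under the Navier condition. The rate
$\mu^{3/4}$ is found in Iftimie-Sueur \cite{IS} for that condition,
and in Berselli-Spirito \cite{BS} for $b=0$.

The purpose of this paper is to prove both theorems of \cite{COQ} by
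elementary means. The existence proof rests on the choice of the norm
\[
\sup_t\|u\|_{H^2}+\|u_t\|_{L^2(0,T;H^1)}.
\]
The basic linear estimate, applied to $v_t$, controls
$\|v_t\|_{L^2(0,T;H^2)}+\sup_t\|v_t\|_{H^1}$. Since $v(0)=0$, this
quantity times $\sqrt T$ dominates the chosen norm of $v$, term by
term. A single estimate therefore gives both the contraction and the
continuity of $v_t$ in $H^1$. We need no nonlinear a priori estimate,
no passage to the limit by compactness, no interpolation spaces, and
no separate regularity step. Nor do we quote any theorem on the
Stokes, div-curl, or Hodge systems: the only elliptic input is
$H^2$-regularity for the scalar Laplacian. The tools are classical,
and our contribution is their arrangement.

Two points in the statements of \cite{COQ} need comment. First, the
boundary datum $a$ is fixed there, and the existence time depends on
it through $w$; we make this dependence explicit. Second, formula
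(7.1) of \cite{COQ} bounds $\|u_\mu-u\|_{L^2}$ by $C\mu$, whereas the
proof there bounds its square. We prove the bound $C\mu^{3/4}$. We
also prove the printed bound in every case in which it is true, and
give an example in which it is false.

In Section 2 we collect three basic formulas. In Section 3 we prove
the elliptic estimate, and in Section 4 we solve the linear evolution
problem. The local solution is constructed in Section 5. Section 6
treats the inviscid limit; its second subsection concerns only the
printed rate and is not used in the proofs of the two theorems.

\section{Notation and Basic Formulas for Vector Fields}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner
product of $L^2(\Omega)$, and add a subscript $\Gamma$ for those of
$L^2(\Gamma)$. Repeated indices $i,j$ are summed. Let $d$ be the
distance to $\Gamma$, and extend $\nu$ smoothly to $\overline\Omega$
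so that $\nu=-\nabla d$ near $\Gamma$. The second fundamental form is
$\pi(u,u)=(u\cdot\nabla\nu)\cdot u$ for tangent $u$.

We use the Sobolev and Rellich imbeddings and the trace theorem: the
trace $H^1(\Omega)\to H^{1/2}(\Gamma)$ has kernel $H^1_0$, has a
bounded right inverse, and satisfies
\begin{equation}\label{trace}
\|h\|_\Gamma^2\le C\|h\|\,\|h\|_{H^1}.
\end{equation}
We also use two facts on \emph{scalar} functions (see Grisvard
\cite[Chapter 2]{Gr}):
\begin{itemize}
\item[(D)] If $h\in H^1_0$ and $\Delta h\in L^2$, then $h\in H^2$ and
$\|h\|_{H^2}\le C\|\Delta h\|$.
\item[(N)] If $h,G\in H^1(\Omega)$, $f\in L^2(\Omega)$, and
$(\nabla h,\nabla\psi)=(f,\psi)+(G,\psi)_\Gamma$ for all
$\psi\in C^\infty(\overline\Omega)$, then $h\in H^2$ and
$\|h\|_{H^2}\le C(\|f\|+\|G\|_{H^1}+\|h\|)$.
\end{itemize}

Let $H$ be the orthogonal complement in $L^2(\Omega;\R^n)$ of the
closed subspace $\nabla H^1(\Omega)$, and let $P$ be the orthogonal
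projection onto $H$. Then $V=H\cap H^1$ consists of the
divergence-free $H^1$-fields satisfying \eqref{kin}. If $\phi\in H^1$,
then $(I-P)\phi=\nabla\theta$, where $\theta$ has mean zero and
satisfies (N) with $f=-\nabla\cdot\phi$ and $G=\phi\cdot\nu$. Hence
$P:H^1\to V$ is bounded, and $V$ is dense in $H$. Set
\[
E(u,\phi)=\frac12\int_\Omega W_{ij}(u)W_{ij}(\phi)\,dx
=\int_\Omega W_{ij}(u)\,\partial_j\phi_i\,dx.
\]
The following lemma is classical; part (iii) is the
Friedrichs-Gaffney inequality.

\begin{lemma}\label{basic}
{\rm(i)} If $u\in H^2\cap V$ and $\phi\in H^1$, then
\begin{equation}\label{green}
E(u,\phi)=-(\Delta u,\phi)+(W(u)\nu,\phi)_\Gamma.
\end{equation}

{\rm(ii)} If $u\in H^2$ satisfies \eqref{kin}, then
$(u\cdot\nabla u)\cdot\nu=-\pi(u,u)$ on $\Gamma$.

{\rm(iii)} If $u\in V$, then $E(u,u)\ge\frac12\|u\|_{H^1}^2-C\|u\|^2$.
\end{lemma}

\begin{proof}
For (i), integrate by parts and use $\partial_jW_{ij}(u)=\Delta u_i$.
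For (ii), differentiate $u\cdot\nu=0$ in the tangent direction $u$.
For (iii), first let $u$ be any smooth field satisfying \eqref{kin}.
Integrating
\[
\partial_iu_j\,\partial_ju_i-(\nabla\cdot u)^2
=\nabla\cdot\big(u\cdot\nabla u-(\nabla\cdot u)u\big)
\]
and using (ii), we get
\[
E(u,u)+\|\nabla\cdot u\|^2=\|\nabla u\|^2+\int_\Gamma\pi(u,u)\,dS.
\]
This extends to $u\in V$. Indeed, take
$u^k\in C^\infty(\overline\Omega)$ and $h^k\in C_c^\infty(\Omega)$
with $u^k\to u$ and $h^k\to u\cdot\nu$ in $H^1$. The smooth fields
$u^k+(h^k-u^k\cdot\nu)\nu$ satisfy \eqref{kin} and tend to $u$ in
$H^1$. Now apply \eqref{trace} to the boundary integral.
\end{proof}

\section{$H^2$-Regularity under the Vorticity Boundary Condition}

In Sections 3--5 we take $n=3$. The idea here is that $u\cdot\nu$
solves a Dirichlet problem and that, once it is known to lie in
$H^2$, each Cartesian component of $u$ solves a Neumann problem. A
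similar reduction for $1$-forms appears in Wehrheim
\cite[Appendix A]{We}.

\begin{lemma}\label{elliptic}
Let $u\in V$, $f\in H$, and $a\in H^1(\Omega;\R^3)$ satisfy
\[
E(u,\phi)=(f,\phi)+(a\times\nu,\phi)_\Gamma
\qquad\text{for all }\phi\in V.
\]
Then $u\in H^2$,
\[
-\Delta u=f+(I-P)\nabla\times a,\qquad W(u)\nu|_\Gamma=a\times\nu,
\]
and $\|u\|_{H^2}\le C(\|f\|+\|a\|_{H^1}+\|u\|_{H^1})$.
\end{lemma}

\begin{proof}
{\it Step 1. Removing the constraint on $\phi$.} Put
$g=f+(I-P)\nabla\times a$. Then
\begin{equation}\label{free}
E(u,\phi)=(g,\phi)+(a\times\nu,\phi)_\Gamma
\qquad\text{for all }\phi\in H^1.
\end{equation}
For $\phi\in V$ this is the hypothesis. For $\phi=\nabla\theta$ with
$\theta\in H^2$ both sides vanish, since the divergence theorem for
$\nabla\theta\times a$ gives
$(a\times\nu,\nabla\theta)_\Gamma=-(\nabla\times a,\nabla\theta)$.
Every $\phi\in H^1$ is a sum of two such fields. In components,
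\eqref{free} reads
\begin{equation}\label{comp}
(\nabla u_i,\nabla\psi)=(g_i,\psi)+((a\times\nu)_i,\psi)_\Gamma
+(\partial_iu,\nabla\psi),\qquad\psi\in H^1(\Omega).
\end{equation}
The last term vanishes for $\psi\in H^1_0$, because $\nabla\cdot u=0$.
In particular, $-\Delta u=g$.

{\it Step 2. The Dirichlet problem.} The function
$h=u\cdot\nu\in H^1_0$ satisfies
\[
\Delta h=-g\cdot\nu+2\partial_ju\cdot\partial_j\nu+u\cdot\Delta\nu\in L^2.
\]
By (D), $h\in H^2$. Therefore
$G_i:=\partial_iu\cdot\nu=\partial_ih-u\cdot\partial_i\nu$ lies in
$H^1$, and $\|G_i\|_{H^1}\le C(\|g\|+\|u\|_{H^1})$.

{\it Step 3. The Neumann problems.} Let
$\psi\in C^\infty(\overline\Omega)$ and $\chi_\eps=\min\{1,d/\eps\}$.
Since $\chi_\eps\psi\in H^1_0$, we have
$(\partial_iu,\nabla(\chi_\eps\psi))=0$. For small $\eps$ this says
\[
(\partial_iu,\chi_\eps\nabla\psi)=\frac1\eps\int_{\{d<\eps\}}G_i\psi\,dx.
\]
Near $\Gamma$, an $H^1$-function is a continuous function of $d$ with
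values in $L^2(\Gamma)$. Letting $\eps\to0$, we thus obtain
$(\partial_iu,\nabla\psi)=(G_i,\psi)_\Gamma$. Now (N) applies to
\eqref{comp} and gives $u\in H^2$ with the stated bound. Comparing
\eqref{free} with \eqref{green} gives the boundary condition.
\end{proof}

\section{The Linear Evolution Problem}

Fix $\mu>0$ and $T_0>0$. In Sections 4--5 we assume $0<T\le T_0$, and
$C$ depends only on $\Omega$, $\mu$, and $T_0$.

\subsection{An estimate for the time derivative}

Define $A:V\to V'$ by $\langle Au,\phi\rangle=\mu E(u,\phi)$. By Lemma
\ref{basic}(iii), $(\cdot,\cdot)+\mu E$ is an equivalent inner product
on $V$. The imbedding $V\subset H$ is dense and compact, so the
spectral theorem gives an orthonormal basis $\{e_k\}\subset V$ of $H$
with $Ae_k=\lambda_ke_k$ and $\lambda_k\ge0$. Put $m_k=1+\lambda_k$,
and let $V_s$ be the space of series $y=\sum_k y_ke_k$ with
$\|y\|_{V_s}^2=\sum_k m_k^sy_k^2<\infty$. Then
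\[
V_{-1}=V',\qquad V_0=H,\qquad V_1=V,\qquad V_2=\{y\in V:Ay\in H\}.
\]
Lemma \ref{elliptic} with $a=0$ shows that
\begin{equation}\label{domain}
\|y\|_{H^2}\le C\|y\|_{V_2},\qquad Ay=-\mu\Delta y,\qquad
W(y)\nu|_\Gamma=0\qquad\text{for }y\in V_2.
\end{equation}

\begin{lemma}\label{ode}
Let $s\in\{0,1\}$, $F\in H^1(0,T;V_{s-1})$, $z_0\in V$, and
$F(0)-Az_0\in V_s$. Then the problem $z_t+Az=F$, $z(0)=z_0$, has a
unique solution $z\in H^1(0,T;V)$. Moreover, $z_t\in C([0,T];V_s)$ and
\[
\sup_t\|z_t\|_{V_s}+\|z_t\|_{L^2(0,T;V_{s+1})}
\le C\big(\|F(0)-Az_0\|_{V_s}+\|F_t\|_{L^2(0,T;V_{s-1})}\big).
\]
\end{lemma}

\begin{proof}
The coefficients of $z$ are determined by $z_k'+\lambda_kz_k=F_k$ and
their initial values. The function $y_k=z_k'$ solves
$y_k'+m_ky_k=y_k+F_k'$, so that
\[
(y_k^2)'+m_ky_k^2\le2y_k^2+m_k^{-1}|F_k'|^2.
\]
Hence
\[
\sup_ty_k^2+m_k\int_0^Ty_k^2\,dt
\le2e^{2T_0}\Big(y_k(0)^2+m_k^{-1}\int_0^T|F_k'|^2\,dt\Big),
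\]
where $y_k(0)$ is the $k$-th coefficient of $F(0)-Az_0$. Multiply by
$m_k^s$ and sum. The series $y=\sum_k y_ke_k$ converges in
$C([0,T];V_s)\cap L^2(0,T;V_{s+1})$ with the stated bound, and
$z=z_0+\int_0^ty\,d\tau$ is the solution.
\end{proof}

\subsection{The Stokes equations}

Let $a$ be a tangent field on $\Gamma$ with
\begin{equation}\label{data-a}
a\in C([0,T_0];H^{1/2}(\Gamma))\cap H^1(0,T_0;L^2(\Gamma)),
\end{equation}
and denote its norm in this space by $\|a\|_*$. By the trace theorem
we regard $a$ as an element of $C([0,T_0];H^1(\Omega))$. Let
\begin{equation}\label{data-u}
u_0\in H^2\cap V,\qquad(\nabla\times u_0)^\Vert|_\Gamma=a(0).
\end{equation}
We work in the Banach space
\[
X_T=C([0,T];H^2)\cap H^1(0,T;V),\qquad
\|u\|_{X_T}=\sup_t\|u\|_{H^2}+\|u_t\|_{L^2(0,T;H^1)}.
\]

\begin{proposition}\label{stokes}
There is a unique $w\in X_{T_0}$ such that, for some
$q\in C([0,T_0];H^1)$,
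\begin{equation}\label{S}
\partial_tw=\mu\Delta w-\nabla q,\qquad
(\nabla\times w)^\Vert|_\Gamma=a,\qquad w(0)=u_0.
\end{equation}
It satisfies $\|w\|_{X_{T_0}}\le C_1(\|u_0\|_{H^2}+\|a\|_*)$ with
$C_1=C_1(\Omega,\mu,T_0)$.
\end{proposition}

\begin{proof}
Define $F\in H^1(0,T_0;V')$ by
$\langle F,\phi\rangle=\mu(a\times\nu,\phi)_\Gamma$. By
\eqref{green}, any solution satisfies $w_t+Aw=F$. By \eqref{green} and
\eqref{data-u}, $F(0)-Au_0=\mu P\Delta u_0\in H$. Lemma \ref{ode} with
$s=0$ gives a unique solution of $w_t+Aw=F$, $w(0)=u_0$. It bounds
$w_t$ in $C([0,T_0];H)\cap L^2(0,T_0;V)$, and hence $w$ in
$C([0,T_0];V)$.

Apply Lemma \ref{elliptic} to $w(t)$ with $f=-w_t(t)/\mu$. This gives
the $H^2$-bound and \eqref{S}, with
$\nabla q=-\mu(I-P)\nabla\times a$. The same lemma applied to
$w(t)-w(t')$ gives the continuity in $H^2$.
\end{proof}

\section{Existence of Local Strong Solutions}

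\subsection{The bilinear estimate}

Since $H^2\subset L^\infty$ and $H^1\subset L^4$ in dimension three,
\begin{equation}\label{product}
\|\xi\cdot\nabla\eta\|+\|\eta\cdot\nabla\xi\|
\le C\|\xi\|_{H^2}\|\eta\|_{H^1}.
\end{equation}

\begin{lemma}\label{bilinear}
For $\xi,\eta\in X_T$, the solution $v=B(\xi,\eta)$ of
\[
v_t+Av=-P(\xi\cdot\nabla\eta),\qquad v(0)=0,
\]
satisfies $v\in C([0,T];V_2)\cap C^1([0,T];V)$ and
\[
\|B(\xi,\eta)\|_{X_T}\le C_2\sqrt T\,\|\xi\|_{X_T}\|\eta\|_{X_T},
\qquad C_2=C_2(\Omega,\mu,T_0).
\]
\end{lemma}

\begin{proof}
Let $\partial$ be any of $\partial_t,\partial_1,\partial_2,\partial_3$.
The product rule and \eqref{product} give
\begin{equation}\label{leibniz}
\|\partial(\xi\cdot\nabla\eta)\|
\le C\big(\|\partial\xi\|_{H^1}\|\eta\|_{H^2}
+\|\xi\|_{H^2}\|\partial\eta\|_{H^1}\big).
\end{equation}
As $P$ is bounded on $L^2$ and on $H^1$, the field
$F=-P(\xi\cdot\nabla\eta)$ satisfies
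\[
\|F(0)\|_{V_1}+\|F_t\|_{L^2(0,T;H)}\le C\|\xi\|_{X_T}\|\eta\|_{X_T}.
\]
By Lemma \ref{ode} with $s=1$, a bound of the same form holds for
$v_t$ in $C([0,T];V)\cap L^2(0,T;V_2)$. Since
$v=\int_0^tv_t\,d\tau$, we have $v\in C([0,T];V_2)$ and
\[
\sup_t\|v\|_{H^2}\le\sqrt T\,\|v_t\|_{L^2(0,T;H^2)},\qquad
\|v_t\|_{L^2(0,T;H^1)}\le\sqrt T\,\sup_t\|v_t\|_{H^1}.
\]
Add these two inequalities and use \eqref{domain}.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}[cf.\ {\cite[Theorem 6.2]{COQ}}]\label{main}
Let $\Omega\subset\R^3$, $C_0>0$, and let $a$ satisfy \eqref{data-a}.
Put
\[
R=C_1(C_0+\|a\|_*),\qquad T=\min\{T_0,(8C_2R)^{-2}\}.
\]
For every $u_0$ satisfying \eqref{data-u} and $\|u_0\|_{H^2}\le C_0$,
problem \eqref{NS}--\eqref{vor} with $b=a\times\nu$ has a unique strong
solution on $[0,T]$. It has the form $u=v+w\in X_T$, where $w$ is the
Stokes solution of Proposition {\rm\ref{stokes}}, and

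{\rm(i)} $v\in C([0,T];H^2)$, $\partial_tv\in C([0,T];H^1)$, and
$v(0)=0$;

{\rm(ii)} $v\cdot\nu|_\Gamma=0$ and $(\nabla\times v)^\Vert|_\Gamma=0$
for every $t\in[0,T]$;

{\rm(iii)} $\partial_tv+u\cdot\nabla u=\mu\Delta v-\nabla p$ and
$\nabla\cdot v=0$, where $p\in C([0,T];H^2)$ solves, for every
$t\in[0,T]$,
\begin{equation}\label{pressure}
\Delta p=-\nabla\cdot(u\cdot\nabla u),\qquad
\partial_\nu p|_\Gamma=\pi(u,u).
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1. Fixed point.} We have $\|w\|_{X_T}\le R$. By Lemma
\ref{bilinear}, on the ball $\|v\|_{X_T}\le R$ the map
$v\mapsto B(v+w,v+w)$ is bounded by $4C_2\sqrt TR^2\le R/2$ and has
Lipschitz constant at most $4C_2\sqrt TR\le1/2$. Let $v$ be its fixed
point, and $u=v+w$. Lemma \ref{bilinear} and \eqref{domain} give (i),
(ii), and
\[
\partial_tv=\mu\Delta v-P(u\cdot\nabla u).
\]

{\it Step 2. Pressure.} By \eqref{product}--\eqref{leibniz},
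$u\cdot\nabla u\in C([0,T];H^1)$. Hence
$P(u\cdot\nabla u)=u\cdot\nabla u+\nabla p$ with $p\in C([0,T];H^2)$.
This field lies in $V$, so its divergence and normal trace vanish. By
Lemma \ref{basic}(ii), that is \eqref{pressure}. Thus (iii) holds.
Adding \eqref{S}, we see that $u$ solves \eqref{NS}--\eqref{vor} with
pressure $p+q$.

{\it Step 3. Uniqueness.} Let $u+z$ be another strong solution. Since
$(u+z,\nabla|z|^2)=0$, formulas \eqref{green} and \eqref{product} give
\[
\frac12\frac d{dt}\|z\|^2+\mu E(z,z)=-(z\cdot\nabla u,z)
\le C\|u\|_{H^2}\|z\|_{H^1}\|z\|.
\]
Lemma \ref{basic}(iii) and the Gronwall inequality yield $z=0$.
\end{proof}

\begin{remark}
Condition \eqref{data-a} includes all smooth data, and continuity of
$a$ in $H^{1/2}(\Gamma)$ is necessary for continuity of $u$ in $H^2$.
If $a$ does not depend on $t$, take $T_0=1$. Then \eqref{data-u} gives
$\|a\|_*\le CC_0$, so $T$ can be chosen in terms of $C_0$, $\mu$, and
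$\Omega$ alone.
\end{remark}

\section{The Inviscid Limit in Dimension $n\ge3$}

\subsection{Convergence}

\begin{theorem}[cf.\ {\cite[Theorem 7.1]{COQ}}]\label{limit}
Let $0<\mu\le\mu_0$, $0<T\le T_0$, and $b\in L^2(0,T;L^2(\Gamma))$.
Let $u_\mu$ be a strong solution of \eqref{NS}--\eqref{vor} on
$[0,T]$. Let $u$ be a strong solution of the Euler equations with
\eqref{kin} and the same initial value, such that
$\|u(t)\|_{H^2}+\|u(t)\|_{W^{1,\infty}}\le K$ for almost every $t$.
Put $\beta=b-W(u)\nu|_\Gamma$. Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|u_\mu-u\|^2+\mu\int_0^T\|u_\mu-u\|_{H^1}^2\,dt
\le C\Big(\mu^2+\mu^{3/2}\int_0^T\|\beta\|_\Gamma^2\,dt\Big),
\end{equation}
where $C=C(\Omega,T_0,\mu_0,K)$. In particular, with $C$ depending
also on the norm of $b$,
\[
\sup_{0\le t\le T}\|u_\mu-u\|\le C\mu^{3/4},\qquad
\int_0^T\|\nabla(u_\mu-u)\|^2\,dt\le C\mu^{1/2}.
\]
If $\beta=0$, then $\sup_{0\le t\le T}\|u_\mu-u\|\le C\mu$.
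\end{theorem}

\begin{proof}
We adapt the computation of \cite{BS}. The field $z=u_\mu-u$ satisfies
$z(0)=0$ and $W(z)\nu=\beta$. Subtracting the equations and using
\eqref{green}, we obtain, for almost every $t$ and all $\phi\in V$,
\begin{equation}\label{diff}
(z_t+u_\mu\cdot\nabla z+z\cdot\nabla u,\phi)+\mu E(z,\phi)
=\mu(\Delta u,\phi)+\mu(\beta,\phi)_\Gamma.
\end{equation}
The identity $(u_\mu\cdot\nabla z,z)=0$ holds in every dimension.
Indeed, if $\Theta_k'(r)=\max\{-k,\min\{r,k\}\}$, then
$\Theta_k(z_i)\in H^1$, so $(u_\mu,\nabla\Theta_k(z_i))=0$. We may let
$k\to\infty$, because $u_\mu\cdot\nabla z\in L^2$ by the equations.

Taking $\phi=z$ and using Lemma \ref{basic}(iii), we find
\[
\frac12\frac d{dt}\|z\|^2+\frac\mu2\|z\|_{H^1}^2
\le C\|z\|^2+C\mu^2+\mu\|\beta\|_\Gamma\|z\|_\Gamma.
\]
By \eqref{trace},
\[
\mu\|\beta\|_\Gamma\|z\|_\Gamma
\le\mu^{3/2}\|\beta\|_\Gamma^2+\mu^{1/2}\|z\|_\Gamma^2
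\le\mu^{3/2}\|\beta\|_\Gamma^2+\frac\mu4\|z\|_{H^1}^2+C\|z\|^2.
\]
The Gronwall inequality gives \eqref{rate}. The remaining assertions
follow, since $\|\beta\|_\Gamma\le\|b\|_\Gamma+CK$.
\end{proof}

\subsection{Optimality of the rate}

We now show that the rate $\mu$ holds only if $\beta=0$. The test
field below is a boundary corrector of the kind introduced by Kato
\cite{Ka}.

\begin{proposition}\label{sharp}
Suppose that the hypotheses of Theorem {\rm\ref{limit}} hold for all
$\mu\in(0,\mu_0]$, with $T$, $b$, and $u$ fixed. If $\beta\ne0$, then
\[
\liminf_{\mu\downarrow0}\ \mu^{-3/4}\sup_{0\le t\le T}\|u_\mu-u\|>0.
\]
\end{proposition}

\begin{proof}
Since $\beta$ is tangent, there is a smooth field $\psi$ on
$[0,T]\times\overline\Omega$, tangent on $\Gamma$ and zero at $t=0,T$,
with $\int_0^T(\beta,\psi)_\Gamma\,dt=1$. Choose
$\rho\in C_c^\infty(-1,1)$ with $\rho(r)=r$ near $0$. For small
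$\eps=\sqrt\mu$, put
\[
\phi_i=\partial_j\big(\eps\rho(d/\eps)(\nu_i\psi_j-\psi_i\nu_j)\big).
\]
Then $\nabla\cdot\phi=0$, $\phi|_\Gamma=\psi$, and
$\nabla\phi|_\Gamma$ is independent of $\eps$. The field $\phi$
vanishes for $d\ge\eps$, and
\[
|\phi|+|\phi_t|+\eps|\nabla\phi|+\eps^2|\Delta\phi|
+|u\cdot\nabla\phi|\le C.
\]
The last bound uses $|u\cdot\nabla d|\le Cd$, which holds because $u$
is Lipschitz and tangent. Insert $\phi$ in \eqref{diff}, integrate in
time, and move all derivatives off $z$:
\begin{align*}
\mu={}&\int_0^T\Big((z\cdot\nabla u,\phi)
-(z,\phi_t+u\cdot\nabla\phi+\mu\Delta\phi+z\cdot\nabla\phi)\Big)\,dt\\
&+\mu\int_0^T\Big((W(\phi)\nu,z)_\Gamma-(\Delta u,\phi)\Big)\,dt.
\end{align*}
The second line is $o(\mu)$, because $\|\phi\|\le C\sqrt\eps$ and
$z\to0$ in $L^2(0,T;H^1)$. With $M=\sup_t\|z\|$, the first integral is
at most $C(\sqrt\eps M+M^2/\eps)$. Thus $m=\mu^{-3/4}M$ satisfies
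$1\le C(m+m^2)+o(1)$.
\end{proof}

\begin{example}
The hypotheses of Proposition \ref{sharp} can be met. Let
$\Omega\subset\R^3$ be a solid torus of revolution, $e_\theta$ the
azimuthal unit vector, $u_0=0$, and $a=te_\theta$. Then $u=0$ and
$\beta=a\times\nu\ne0$. It remains to check that $u_\mu$ exists on
$[0,1]$ for each fixed $\mu$. This is Ladyzhenskaya's two-dimensional
argument \cite{La}.

Suppose $u_\mu\in X_T$ with $T\le1$; the following bounds depend on
$\mu$ but not on $T$. By uniqueness, $u_\mu$ and $y=\partial_tu_\mu$
are axisymmetric. As $\overline\Omega$ avoids the axis, the planar
inequality $\|y\|_{L^4}^2\le C\|y\|\|y\|_{H^1}$ holds. Differentiating
the equation in $V'$ gives $y_t\in L^2(0,T;V')$ and
\begin{align*}
\frac12\frac d{dt}\|y\|^2+\mu E(y,y)
&=-(y\cdot\nabla u_\mu,y)+\mu(e_\theta\times\nu,y)_\Gamma\\
&\le C\big(1+\|\nabla u_\mu\|\,\|y\|\big)\|y\|_{H^1}.
\end{align*}
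Estimate \eqref{rate} bounds $\int_0^T\|\nabla u_\mu\|^2\,dt$. Hence
Lemma \ref{basic}(iii) and the Gronwall inequality bound $y$ in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and so $u_\mu$ in
$L^\infty(0,T;H^1)$. Lemma \ref{elliptic} then yields
\[
\|u_\mu\|_{H^2}\le C\big(1+\|u_\mu\|_{L^6}\|\nabla u_\mu\|_{L^3}\big)
\le C\big(1+\|u_\mu\|_{H^2}^{1/2}\big).
\]
The $H^2$-norm therefore stays bounded, and finitely many applications
of Theorem \ref{main} reach $t=1$.
\end{example}

\begin{remark}
For a class of boundary conditions that includes $b=0$, the arXiv
version of Xiao-Xin \cite{XX2} states a bound $O(\mu^{2-s})$ on the
squared $L^2$-error for every $s>0$. For $s<1/2$ and $\beta\ne0$, this
is incompatible with Proposition \ref{sharp}. The argument there uses
a trace inequality on $H^s(\Omega)$ that fails for such $s$.
\end{remark}

\end{document}
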